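\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks,hypertexnames=false]{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bC}{\mathbf C}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

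\title{Element Orders, Eigenvalues and Character Codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We strengthen Yang's theorem on element orders and character codegrees by prescribing an eigenvalue of the element. The eigenvalue is prescribed exactly for elements of odd order, and up to a root of unity of order $2^a3^b$ in general. The remaining ambiguity is reduced to eleven simple groups.
\end{abstract}

\maketitle

\section{Introduction}

The codegree of $\chi\in\Irr(G)$ is $\cod(\chi)=|G:\ker\chi|/\chi(1)$. Yang \cite[Theorem~1.1]{Y} proved Qian's conjecture that the order of each element $g$ of a finite group $G$ divides some codegree. The cases known before were solvable groups \cite{Qian}, almost simple groups \cite{Madanha}, and groups with trivial Fitting subgroup \cite{APS}.

These results do not control the eigenvalues of $g$. One would like to know that
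\begin{equation}
 \text{for cyclic $C\le G$ and $\lambda\in\Irr(C)$, some $\chi\in\Irr(G\mid\lambda)$ has }\chi(1)\mid |G:C|.
\tag{1.1}
\end{equation}
With $\lambda$ faithful, this gives Qian's conjecture by induction on $|G|$. Navarro and Tiep \cite{NT} approach the problem of prescribing $\lambda$ through a condition on quasisimple groups, which has a degree part and a restriction part. They verify it for the sporadic groups, $A_5,\ldots,A_8$, $\PSU_4(2)$ and $\PSL_2(q)$. Yang proves the degree part for all quasisimple groups. (We cite \cite{NT} from the account in \cite[Remark~3.2 and Sections~4 and~8]{Y}.)

Let $\mathcal E$ consist of the eleven simple groups
\begin{gather*}
 \PSL_3(4),\quad \PSU_4(3),\quad \PSU_6(2),\quad {}^2B_2(8),\quad G_2(3),\quad G_2(4),\\
 \PSp_6(2),\quad \Omega_7(3),\quad \Omega_8^+(2),\quad F_4(2),\quad {}^2E_6(2).
\end{gather*}

\begin{theorem}\label{thm:main}
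Let $G$ be a finite group, let $g\in G$, and let $\zeta\in\mathbb C$ satisfy $\zeta^{o(g)}=1$.
\begin{enumerate}
\item[(a)] There are $\chi\in\Irr(G)$ and a root of unity $\omega$ of order $2^a3^b$ such that $\chi(1)\mid |G:\langle g\rangle|$ and $\zeta\omega$ is an eigenvalue of $g$ in a representation affording $\chi$. If $\zeta$ has order $o(g)$, then $\chi$ can be chosen so that also $o(g)\mid\cod(\chi)$.
\item[(b)] If $o(g)$ is odd, or if no member of $\mathcal E$ is involved in $G$, then \emph{(a)} holds with $\omega=1$.
\end{enumerate}
\end{theorem}

Thus (1.1) holds in every finite group when $|C|$ is odd. The main work is the following local result. Condition (C), defined in Section~2, asks for the degree and the restriction together.

\begin{theorem}\label{thm:local}
Condition \emph{(C)} holds for every nonabelian simple group $S\notin\mathcal E$, and \emph{(1.1)} holds for every almost simple group with such a socle. If \emph{(C)} also holds for the members of $\mathcal E$, then \emph{(1.1)} holds for all finite groups.
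\end{theorem}

We do not prove (C) in full for the members of $\mathcal E$, so (1.1) for even $|C|$ is left depending on a finite check.

Our induction follows \cite{Qian,NT,Y}. For groups of Lie type we keep Yang's choice of torus and his torsor lemma, but replace his semisimple characters by two other families. The first consists of regular characters, whose restrictions to parabolic subgroups are large. The second consists of all constituents of the Deligne--Lusztig characters of one torus. Alternating groups need only hooks and characters with at most two rows. For the members of $\mathcal E$ we combine Yang's table with the \textsc{Atlas}.

\section{One simple component}

Let $S$ be a nonabelian simple group. A \emph{datum} for $S$ consists of
\begin{itemize}
\item a quasisimple group $Q$ with center $Z$ and $Q/Z\cong S$;
\item an automorphism $a$ of $Q$ centralizing $Z$, of order $d$ in $\Out(Q)$;
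\item an element $y\in Q$ such that $a(y)=y$ and $a^d$ is conjugation by $y$;
\item a linear character $\lambda$ of $V=Z\langle y\rangle$ such that $\nu=\lambda_Z$ is faithful.
\end{itemize}
Put $r=|V:Z|$, and call the datum \emph{odd} if $dr$ is odd. Let $c(\alpha)$ be the length of the $\langle a\rangle$-orbit of $\alpha\in\Irr(Q\mid\nu)$. We call $\alpha$ \emph{good} if
\begin{equation}
 c(\alpha)\alpha(1)\mid |Q:V|.
\tag{2.1}
\end{equation}
Good characters always exist by \cite[Theorem~3.1]{Y}. Galois automorphisms that fix $\nu$ permute them.

For a set of primes $\sigma$, let $V_{\sigma'}/Z$ be the Hall $\sigma'$-subgroup of $V/Z$. We use the same notation for other cyclic quotients. The datum satisfies $(\mathrm C_\sigma)$ if some good character lies over the restriction of $\lambda$ to $V_{\sigma'}$. We write (C) for $(\mathrm C_\emptyset)$, and say that a condition holds for $S$ if it holds for all its data.

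Form the cyclic extension $\Gamma=\langle Q,x\rangle$ in which $x$ induces $a$ and $x^d=y$, and put $H=Z\langle x\rangle$. Then $|H:Z|=dr$ and $|\Gamma:H|=|Q:V|$. The irreducible characters of $\Gamma$ over $\alpha$ have degree $c(\alpha)\alpha(1)$.

\begin{lemma}\label{lem:easy}
\emph{(a)} If $dr$ is a prime power, then \emph{(C)} holds.

\emph{(b)} If $\alpha\in\Irr(Q\mid\nu)$ and $\sum_{1\ne vZ\in V/Z}|\alpha(v)|<\alpha(1)$, then $\alpha$ lies over every member of $\Irr(V\mid\nu)$.
\end{lemma}

\begin{proof}
Let $dr$ be a power of $\ell$, and extend $\lambda$ to $\varphi\in\Irr(H)$. Some irreducible constituent $\chi$ of $\varphi^\Gamma$ has $\chi(1)_\ell\le|\Gamma:H|_\ell$. Since $\chi(1)$ divides $|\Gamma:Z|$, this proves (a). Part (b) is the triangle inequality applied to $[\alpha_V,\lambda]$.
\end{proof}

We shall also use Yang's torsor lemma \cite[Lemma~5.1]{Y}: if a cyclic group acts compatibly on a finite abelian group $X$ and on an $X$-torsor, then some orbit on the torsor has length dividing $|X|$.

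\section{The relative induction}

\begin{proposition}\label{prop:relative}
Let $N\lhd G$, let $H/N$ be a cyclic subgroup of $G/N$, and let $\varphi\in\Irr(H)$ restrict irreducibly to $N$. Assume $(\mathrm C_\sigma)$ for all data of the simple groups involved in $G/N$; if $|H:N|$ is odd, assume it only for odd data. Then some $\chi\in\Irr(G)$ lies over the restriction of $\varphi$ to $H_{\sigma'}$ and satisfies
\[
 \chi(1)\mid |G:H|\varphi(1).
\]
\end{proposition}

\begin{lemma}\label{lem:step}
Let $Z\le Z(G)$, let $H/Z$ be cyclic, and let $\varphi\in\Irr(H)$. Let $Z\le L\lhd G$ and $V=H\cap L$. Suppose that $\theta\in\Irr(L)$ lies over the restriction of $\varphi$ to $V_{\sigma'}$ and that
\begin{equation}
 |H:H_\theta|\,\theta(1)\mid |L:V|.
\tag{3.1}
\end{equation}
If the conclusion of Proposition~\ref{prop:relative} holds for $L\le H_\theta L\le G$, then some $\chi\in\Irr(G\mid\theta)$ of degree dividing $|G:H|$ lies over the restriction of $\varphi$ to $H_{\sigma'}$.
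\end{lemma}

\begin{proof}
Take $\psi\in\Irr(HL\mid\theta)$. After multiplying it by a linear character of $HL/L\cong H/V$, we may assume that it lies over the restriction of $\varphi$ to $H_{\sigma'}$. Write $\psi=\psi_0^{HL}$, where $\psi_0$ extends $\theta$ to $H_\theta L$. The hypothesis gives $\chi$ over the restriction $\psi_1$ of $\psi_0$ to $H_\theta L\cap H_{\sigma'}L$, with
\[
 \chi(1)\mid |G:HL|\,|H:H_\theta|\,\theta(1)\mid |G:H|.
\]
The character $\xi$ of $H_{\sigma'}L$ induced from $\psi_1$ is irreducible, so $\chi$ lies over $\xi$. The constituents of $\psi$ on $H_{\sigma'}L$ are the $H$-conjugates of $\xi$. Since $H$ is abelian, $\xi$ lies over the restriction of $\varphi$ to $H_{\sigma'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relative}]
We use induction on $|G:N|$. By the Clifford correspondence we may assume that $\varphi_N$ is $G$-invariant. By \cite[Theorem~11.28]{Isaacs} we may then assume that $N=Z$ is central and $\nu=\varphi_Z$ is faithful and linear. Let $L/Z$ be a minimal normal subgroup of $G/Z$, chosen abelian if possible. It suffices to find $\theta$ as in Lemma~\ref{lem:step}.

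Suppose that $L/Z$ is an elementary abelian $\ell$-group. Then $Z(L)$ is $L$ or $Z$. In the first case apply the torsor lemma to $\Irr(L\mid\varphi_V)$. In the second case the unique $\theta\in\Irr(L\mid\nu)$ vanishes off $Z$, so it lies over $\varphi_V$. It satisfies (3.1) because $\theta(1)^2=|L:Z|$ and $|V:Z|\le\ell$.

Now let $L/Z\cong S^t$ be nonabelian. If $HL<G$, apply induction to $HL$ and let $\theta$ lie under the resulting character. So let $G=HL$ and $H=Z\langle x\rangle$. The rest of the proof adapts the construction in \cite[Theorem~2.4]{NT} and \cite[Section~4]{Y}.

The components of $L$ are $Q_i=Q_1^{x^{i-1}}$ for $1\le i\le t$. Put $|G:L|=dt$. Since $x$ centralizes $x^{dt}$, we can write
\[
 x^{dt}=zy_1\cdots y_t,\qquad z\in Z,\quad y_i=y_1^{x^{i-1}}\in Q_i,
\]
and then $x^t$ centralizes $y_1$. Let $a$ be the automorphism of $Q_1$ induced by $x^t$, so that $a^d$ is conjugation by $y_1$. The normal subgroup $C_G(L)/Z$ is cyclic, hence trivial by the choice of $L$. Therefore $a$ has order $d$ in $\Out(Q_1)$. Put $V_1=Z(Q_1)\langle y_1\rangle$ and $r=|V_1:Z(Q_1)|=|V:Z|$. Note that $dr$ divides $|H:Z|$.

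Let $t_1$ be the largest divisor of $t$ whose prime factors divide $r$. As $t/t_1$ is prime to $r$, there are $\lambda_1,\ldots,\lambda_{t_1}\in\Irr(V_1)$, agreeing with $\nu$ on $Z(Q_1)$, such that
\begin{equation}
 \nu(z)\prod_i\lambda_i(y_1)^{t/t_1}=\varphi(x^{dt}).
\tag{3.2}
\end{equation}
Let $\alpha_i$ be a good character supplied by $(\mathrm C_\sigma)$ for $\lambda_i$, and let $c$ be the least common multiple of the $c(\alpha_i)$. Write $t=t_1t_2t_0$, where the prime factors of $t_2$ divide $c$ and $t_0$ is prime to $c$.

For $1\le i\le t_1t_2$, transport $\alpha_i$ to $Q_i$ by $x^{i-1}$, reading the index of $\alpha_i$ modulo $t_1$. Then take its conjugates under $x^{jt_1t_2c}$ for $0\le j<t_0$. This places exactly one character on each component. Together with $\nu$ they define $\theta\in\Irr(L)$, which is fixed by $x^{t_1t_2c}$. Since $a$ centralizes $V_1$, equation (3.2) shows that $\theta$ lies over the restriction of $\varphi$ to $V_{\sigma'}$. Finally $t_1\mid r^{t-1}$ and $t_2c\mid c^{t_2}$, so
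\[
 r\,t_1t_2c\,\theta(1)\ \Big|\ \prod_{i=1}^{t_1}\bigl(r\,c(\alpha_i)\alpha_i(1)\bigr)^{t/t_1}\ \Big|\ |S|^t.
\]
This is (3.1).
\end{proof}

\section{Alternating groups and their double covers}

The eigenvalues of all elements in all irreducible representations of these groups are determined in \cite{Staroletov,PVS}. We need only a few cases, and prove them directly.

\begin{proposition}\label{prop:alt}
Condition \emph{(C)} holds for $A_n$ when $n\ge9$.
\end{proposition}

\begin{proof}
We may assume that $r>1$. First let $Q=A_n$. Choose a minimal set of cycles of $y$ whose lengths $m_1>\cdots>m_k$ have least common multiple $r$. Then $k<(n-1)/2$, and $\lambda$ occurs in the $k$th exterior power of the permutation module. Hence $\lambda$ occurs in the hook character $(n-j,1^j)$ for $j=k$ or $j=k-1$. This character is irreducible on $A_n$ and $a$-invariant, so it is good if
\[
 2r\mid n\cdot j!\,(n-1-j)!.
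\]
As $n-1-j\ge4$, this holds whenever $n-1-k\ge m_1$. The latter inequality is clear if $k\ge3$, or if $k=2$ and $m_2\ge3$. If $k=2$ and $m_2=2$, then $m_1$ is odd and $y$ has another even cycle, so it holds again. For $k=1$ the divisibility holds unless $r=n-1$. In that case the character $(n-2,2)$, of degree $n(n-3)/2$, is good. Its restriction to $V$ is $(n/2-1)\operatorname{reg}_V-1_V$, which contains $\lambda$.

Now let $Q=2.A_n$. We use the spin characters $\langle\mu\rangle$ of a double cover of $S_n$, for $\mu=(n)$, $(n-1,1)$ and $(n-2,2)$. Put
\[
 g_{(n)}(f)=1,\qquad g_{(n-1,1)}(f)=f-2,\qquad g_{(n-2,2)}(f)=(f-1)(f-4)/2.
\]
Schur's formulas \cite[Chapters~7--10]{HH} give the following facts. The degree of $\langle\mu\rangle$ is $2^{\lfloor(n-l)/2\rfloor}g_\mu(n)$, where $l$ is the number of parts. Every constituent $\alpha$ of $\langle\mu\rangle_Q$ has $c(\alpha)\alpha(1)\mid\langle\mu\rangle(1)$. On $Q$ the character vanishes at elements of even order modulo $Z$. On elements of odd order it is a constant positive multiple of $\langle n\rangle\, g_\mu(f)$, where $f$ counts fixed points.

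Let $v$ generate the odd part of $V$. By the vanishing property, $\langle\mu\rangle$ lies over $\lambda$ as soon as it has $\lambda(v)$ as an eigenvalue of $v$. On $\langle v\rangle$ the character $\langle n\rangle$ is proportional to a product of characters $\rho_m$, one for each $m$-cycle of $v$. Here $\rho_m$ has the value $\pm2^{(j-1)/2}$ on a power of the cycle that has $j$ cycles. For $m\ge7$ the triangle inequality shows that $\rho_m$ contains every linear character: use $2^{(m-1)/2}>m-1$ if $m$ is prime, and $j\le m/3$ and $2^{m/3}\ge m-1$ otherwise. For $m=3,5$ we have $\rho_m=\operatorname{reg}-1$.

Let $\Pi$ be the set of $\ell\in\{3,5\}$ such that $v$ has an $\ell$-cycle, no other cycle of $v$ has length divisible by $\ell$, and $\lambda(v)$ has order prime to $\ell$. If $\Pi=\emptyset$, then $\langle n\rangle$ lies over $\lambda$. Its constituents are good unless $n=11$ and $r=8$, by the proof of \cite[Proposition~6.2]{Y}. Lemma~\ref{lem:easy}(a) covers that exception.

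Let $\Pi\ne\emptyset$. If $n=9$ and $|\Pi|=2$, then $y$ has type $(5,3,1)$, $d=1$ and $\lambda(v)=1$. Thus $\lambda^Q(v)>0$, and a constituent that does not vanish at $v$ has positive defect at $3$ and at $5$. It is therefore good.

In the other cases take $\mu=(n-1,1)$ if $n$ is odd and $|\Pi|=1$, and $\mu=(n-2,2)$ otherwise. Let $V_1$ be the $\Pi'$-part of $\langle v\rangle$. Averaging $\langle\mu\rangle$ over the $\Pi$-part gives, on $V_1$, a positive multiple of
\[
 \langle n\rangle\cdot\Bigl(\prod_{\ell\in\Pi}\Delta_\ell\Bigr)g_\mu(f'),\qquad \Delta_\ell g(f')=g(f'+\ell)-g(f'),
\]
where $f'$ counts fixed points on the remaining letters. The second factor is $\ell$ for $\mu=(n-1,1)$. For $\mu=(n-2,2)$ it is $3(f'-1)$, $5f'$ or $15$. The first factor contains $\lambda_{V_1}$. The second contains $1_{V_1}$, unless it is $3(f'-1)$ and $V_1$ is transitive on $n-3\ge7$ letters; in that case the first factor contains every character of $V_1$. Hence $\langle\mu\rangle$ lies over $\lambda$.

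It remains to see that $r\langle\mu\rangle(1)$ divides $n!/2$. An odd prime power dividing $r$ is at most $n-3$, and it is not $n-4$ when $\mu=(n-2,2)$. This settles the odd part. Put $m=\lfloor n/2\rfloor$ and $r_2=2^b$. For the $2$-part we need $2^bg_\mu(n)_2\mid m!$. If $b\ge1$, then $y$ has two even cycles, so $2^b\le n-2-\sum_{\ell\in\Pi}\ell$. The three cases are
\[
\begin{array}{c|c|c}
 & g_\mu(n)_2 & 2^b\text{ divides}\\ \hline
 \mu=(n-1,1) & 1 & m(m-1)(m-2)!\\
 \mu=(n-2,2),\ n\text{ even} & (m-2)_2 & m(m-1)(m-3)!\\
 \mu=(n-2,2),\ n\text{ odd} & m_2 & (m-1)(m-2)(m-3)!
\end{array}
\]
and the required divisibility holds in each.
\end{proof}

\section{Good characters of groups of Lie type}

Let $\bG$ be simple and simply connected of rank $n$ in characteristic $p$, with Weyl group $W$ and $N$ positive roots. Let $F$ be a Steinberg endomorphism with parameter $q$, and assume that $G=\bG^F$ is quasisimple. For $p=2$ we use type $C_n$ in place of $B_n$. Italic letters denote groups of $F$-fixed points, and $U_P$ is the unipotent radical of a parabolic subgroup $P$. We use standard facts from \cite{DL,Lusztig,GM,MT}. This section and the next prove the following.

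\begin{proposition}\label{prop:Lie}
Suppose that $G$ is none of
\[
 \SL_3(2),\ \SL_4(2),\ \SU_4(2),\ G_2(3),\ G_2(4),\ F_4(2),\ \Omega_8^+(2),\ {}^2B_2(8).
\]
Then \emph{(C)} holds for every datum in which $Q$ is a quotient of $G$, provided that $\lambda$ has odd order if $G$ has type ${}^2E_6(2)$.
\end{proposition}

Lift the datum to $G$. Now $Z=Z(G)$, and $a$ acts trivially on $V/\ker\nu$. It is induced by a bijective endomorphism of $\bG$ commuting with $F$. Let $m$ be its order modulo inner-diagonal automorphisms. Let $y=su$ be the Jordan decomposition, and put
\[
 \bC=C_{\bG}(s),\qquad V_s=Z\langle s\rangle,\qquad V=V_s\times\langle u\rangle,\qquad \lambda=\lambda_s\times\lambda_u.
\]
The group $\bC$ is connected. By Galois conjugation we may replace $\lambda_u$ by any character of the same order.

For semisimple $v$, let $W_v$ be the Weyl group of $C_{\bG}(v)$, and let $\delta(v)$ be the number of positive roots of $\bG$ outside $C_{\bG}(v)$. If $v$ is not central, these roots span the root space, so $\delta(v)\ge n$. The same holds in the dual group. Also, $o(u)$ is at most the least power of $p$ that is not smaller than the Coxeter number $h$. In particular $o(u)\le q^n$.

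Fix a regular embedding $\bG\le\widetilde\bG$. Restriction from $\widetilde G$ to $G$ is multiplicity-free. An irreducible character is \emph{regular} if it occurs in a Gelfand--Graev character.

\begin{lemma}\label{lem:regular}
There is a good regular character $\chi$. If $|Z|\le2$, its $\widetilde G$-conjugates are also good. If $\tau\le(q+1)^n$ is the largest order of a maximal torus of $G$, then
\begin{equation}
 \chi(1)\ge\frac{|G|_{p'}}{|Z|\,\tau}.
\tag{5.1}
\end{equation}
For semisimple $v\in G$ we have
\begin{equation}
 |\chi(v)|\le\beta(v)\chi(1),\qquad\text{where }\beta(v)=\frac{|W:W_v|}{|G:C_G(v)|_{p'}}.
\tag{5.2}
\end{equation}
\end{lemma}

\begin{proof}
We want a nontrivial $\mu\in\Irr(V_s\mid\nu)$. It exists unless $V_s=Z$ and $\nu=1$. In that case we replace $s$, in this proof only, by a noncentral semisimple element whose class is $a$-stable, and adjust $a$ by an inner automorphism so that it fixes $s$. To find one, identify the semisimple classes of $\bG$ with affine $n$-space by the traces on the fundamental simple modules. Bijective endomorphisms permute the coordinates up to $p$th powers, so they fix $(0,\ldots,0)$ and $(1,\ldots,1)$. If the first point is central, then all central elements map to it, and the second is not central.

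As in \cite[Proposition~7.3]{Y}, adjust $a$ by an element of $C$ so that it normalizes a maximally split torus $\bT$ of $\bC$. The character $\mu$ is $a$-invariant. By the torsor lemma it has an extension $\theta\in\Irr(T)$ whose orbit length $c_0$ divides $|T:V_s|$.

Extend $\theta$ to $\widetilde T$, let $t$ be the corresponding element of the dual group of $\widetilde\bG$, and let $\widetilde\chi$ be the unique regular character in its Lusztig series. By \cite[Theorem~10.7]{DL}, $\widetilde\chi$ is an average of Deligne--Lusztig characters, each signed so as to have positive degree, and
\[
 \widetilde\chi(1)=|\widetilde G^*:C_{\widetilde G^*}(t)|_{p'}\,|C_{\widetilde G^*}(t)|_p.
\]
Thus $\widetilde\chi(1)_{p'}$ divides $|G:T|$. Since $\theta\ne1$, the element $t$ is not central, so $\widetilde\chi(1)_p\le q^{N-n}$.

The $e$ constituents of $\widetilde\chi_G$ are exactly the regular constituents of $R_T^G(\theta)$, so $a^{c_0}$ permutes them. They form a torsor for a quotient of the group of outer diagonal automorphisms, and $e$ divides $|Z|$. By the torsor lemma one of them, $\chi$, has $c(\chi)\mid c_0e$. If $e\le2$, all of them do. Then $c(\chi)\chi(1)\mid c_0\widetilde\chi(1)\mid|G:V|$.

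The description of $\widetilde\chi$ as an average gives (5.1). For (5.2), note that $\chi(v)=\widetilde\chi(v)/e$, because $\widetilde G=GC_{\widetilde G}(v)$. A maximal torus contains at most $|W:W_v|$ conjugates of $v$. In the character formula for a Deligne--Lusztig character, each of them contributes a term whose absolute value is the degree divided by $|G:C_G(v)|_{p'}$.
\end{proof}

For the rest of this section, $G$ is not a Suzuki or Ree group. Let $U$ be a Sylow $p$-subgroup of $G$. The next lemma is the classical argument of Gelfand and Graev; compare \cite[Theorem~49]{Steinberg}.

\begin{lemma}\label{lem:whittaker}
Let $\chi\in\Irr(G\mid\nu)$ lie over the nondegenerate character $\psi$ of $U$, and let $P\ge U$ be a proper parabolic subgroup. Let $Z\le A\le P$ with $A$ abelian, and let $\eta\in\Irr(A)$. If $\eta$ agrees with $\nu\times\psi$ on $A\cap ZU$, then $\chi$ lies over $\eta$. In particular, if $A$ is a $p'$-group, then $\chi$ lies over every member of $\Irr(A\mid\nu)$.
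\end{lemma}

\begin{proof}
It suffices to show that $\Ind_{ZU}^P(\nu\times\psi)$ is irreducible. It then occurs in $\chi_P$, and it contains $\eta$ by Mackey's formula.

By the Bruhat decomposition, consider an element $g\in P$ that normalizes the maximally split torus and has $\psi^g=\psi$ on $U\cap U^g$. Its image $w$ in the relative Weyl group sends each simple root to a simple or a negative root. Suppose that $w\ne1$, and let $K$ be the set of simple roots occurring in a reduced expression for $w$. Since $P$ is proper, some simple root $\alpha\notin K$ is adjacent to $K$. The root $w\alpha$ is positive and involves $\alpha$, so $w\alpha=\alpha$. But the stabilizer of $\alpha$ in $W_K$ is generated by the reflections in the members of $K$ orthogonal to $\alpha$, a contradiction. Hence $g$ lies in the torus. It fixes $\psi$, so $g\in Z$.
\end{proof}

For an $F$-stable maximal torus $\bT$, let $\mathcal X(T)$ be the set of irreducible constituents of the characters $R_T^G(\theta)$, for $\theta\in\Irr(T)$. The divisibility in the next proof is in the spirit of \cite{BMM}.

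\begin{lemma}\label{lem:torus}
Let $s\in T$. Suppose that $m$ divides $|T:V_s|$, or that $m$ is a power of $p$ with $m\,o(u)\le q^n$. Then every $\chi\in\mathcal X(T)$ over $\nu$ is good, unless $\chi=\St$ and $u\ne1$.
\end{lemma}

\begin{proof}
The assertion for $\St$ is clear, so let $\chi\ne\St$. It lies under a constituent $\widetilde\chi$ of a Deligne--Lusztig character of $\widetilde T$. Since $a^m$ is inner-diagonal, $c(\chi)\chi(1)$ divides $m\widetilde\chi(1)$. It is therefore enough to show that $q^n|T|$ divides $|G|/\widetilde\chi(1)$.

Let $(t,\gamma)$ be the Jordan decomposition of $\widetilde\chi$. Here $\gamma$ is a unipotent character of $K=C_{\widetilde G^*}(t)$, with multiplicity $b\ne0$ in $R_{\widetilde T^*}^K(1)$. We have $\widetilde\chi(1)_p=\gamma(1)_p\le q^{N-n}$. For noncentral $t$ this follows from $\delta(t)\ge n$. For central $t$ it holds because $\gamma\ne\St$ has a nontrivial class as its unipotent support.

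Green functions are integer-valued. The central character of $\gamma$ takes the value $b|K|/(\gamma(1)|\widetilde T^*|)$ on the Green function of $\widetilde T^*$, viewed in $\mathbb ZK$. So this number is an integer. The multiplicity $b$ does not depend on $q$, and the argument applies for every prime power $q$. Hence the order polynomial of $\widetilde T^*$ divides the polynomial $|K|/\gamma(1)$. The latter is an integer times a power of $q$ times a product of cyclotomic polynomials. Thus $|\widetilde T^*|$ divides the integer $|K|/\gamma(1)$, and $\widetilde\chi(1)_{p'}$ divides $|\widetilde G:\widetilde T|=|G:T|$.
\end{proof}

\begin{lemma}\label{lem:exists}
Let $P=LU_P$ be a parabolic subgroup, possibly $G$, and let $\bT\le\bL$ be an $F$-stable maximal torus. Let $A\le L$ be an abelian $p'$-group and let $\eta\in\Irr(A)$. Then $\Psi=\Ind_{AU_P}^G(\eta)$ has a constituent in $\mathcal X(T)$. If $N_G(\bT)\not\le L$, or if $L=G$, this constituent can be chosen different from $\St$.
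\end{lemma}

\begin{proof}
The virtual character $\Phi=\sum_{\theta\in\Irr(T)}R_T^G(\theta)$ is supported on unipotent elements, and so is its Harish-Chandra restriction to $L$. By the Mackey formula, that restriction has degree $\pm b|L|_{p'}$, where $b=|\{g\in G:\bT^g\le\bL\}|/|L|$. Therefore
\[
 [\Phi,\Psi]=\pm b\,|L:A|_{p'}\ne0.
\]
On the other hand $[\Phi,\St]=\pm1$, and comparing degrees gives
\[
 [\St,\Psi]=[\St_L,\eta^L]\le|L:A|_{p'}.
\]
If $\St$ is the only common constituent of $\Phi$ and $\Psi$, then $b=1$ and $\eta^L=|L:A|_{p'}\St_L$. The first equality fails if $N_G(\bT)\not\le L$.

Let $L=G$, and evaluate the second equality at a regular semisimple element $v$ of $G$. Since $\St(v)=\pm1$, we may assume that $v\in A$. Then $|G:A|_{p'}\le|C_G(v):A|\,|W|$. In terms of the degrees $d_i$ of $W$, this gives
\[
 \prod_i\frac{q^{d_i}-1}{d_i(q+1)}\le1.
\]
This happens only for type $A_1$ with $q\le3$, and for types $A_2$, $A_3$, $C_2$ with $q=2$. These groups are either not quasisimple or excluded.
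\end{proof}

\section{Eigenvalues in groups of Lie type}

We now prove Proposition~\ref{prop:Lie}. Throughout, $\chi$ is the good regular character of Lemma~\ref{lem:regular}, and $\psi$ is a nondegenerate character of $U$ under it.

\subsection{Cases settled by centralizer orders}

Put $\Sigma=\sum_{1\ne vZ\in V/Z}|C_G(v)|^{1/2}$. If $\Sigma<\chi(1)$, then $\chi$ lies over $\lambda$ by Lemma~\ref{lem:easy}(b).

For the Suzuki and Ree groups put $w=q^2$. Their known tori and centralizers give
\[
\begin{array}{c|c|c|c}
 G & |G|_{p'} & \tau & \Sigma\text{ is at most}\\ \hline
 {}^2B_2(w),\ w\ge32 & (w-1)(w^2+1) & w+\sqrt{2w}+1 & \max(3w,\tau^{3/2})\\
 {}^2G_2(w),\ w\ge27 & (w-1)(w^3+1) & w+\sqrt{3w}+1 & \tau w^{3/2}\\
 {}^2F_4(w),\ w\ge8 & (w-1)(w^3+1)(w^4-1)(w^6+1) & (w+\sqrt{2w}+1)^2 & 16\tau w^{15/2}
\end{array}
\]
In each case $\Sigma<|G|_{p'}/\tau\le\chi(1)$. For ${}^3D_4(2)$ we have $\tau=49$ and $\chi(1)\ge1053$, while \cite{Atlas} gives $\Sigma<950$. The largest value of $\Sigma$ there occurs for $r=28$.

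Next let $p=2$ and $o(u)\ge4$, and let $G$ be another group of exceptional type, different from ${}^2E_6(2)$. Involutions have at least $q^{2\delta_1}/2$ conjugates, and other noncentral elements that are not involutions modulo $Z$ have at least $q^{2\delta_2}/2$, where
\[
\begin{array}{c|cccccc}
 & G_2 & {}^3D_4 & F_4 & E_6^\pm & E_7 & E_8\\ \hline
 (\delta_1,\delta_2) & (3,3) & (5,8) & (8,11) & (11,16) & (17,26) & (29,46)
\end{array}
\]
(see \cite{LS} for unipotent elements; for other elements use the class of the semisimple part). The semisimple rank $n'$ of $\bC$ is at least $2$. In type $G_2$ this gives $r\le12$. In the other types $|V_s:Z|\le b(q+1)^{n-n'}$, where $b\in\{1,3,5\}$ is the number of components of $Z(\bC)/Z(\bG)$, and $b\,o(u)\le4\cdot3^{n'-2}$. Hence $r\le4(q+1)^{n-2}$. Since $|G|_{p'}\ge0.7q^{N+n}$ and $V/Z$ has only one involution, (5.1) yields
\[
 \Sigma/\chi(1)\le1.7\,|Z|\,(q+1)^nq^{-n/2}\bigl(q^{-\delta_1}+rq^{-\delta_2}\bigr)<1.
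\]
The three largest values of this bound are below $0.85$, $0.44$ and $0.17$; they occur for $E_6(2)$, $G_2(8)$ and ${}^3D_4(4)$. From now on we exclude the cases settled in this subsection.

\subsection{The case $u\ne1$}

Let $o(u)=p^k$ and $o(\lambda_u)=p^i$. For a parabolic subgroup $P\ge V$, let $p^{j(P)}$ be the order of $u$ modulo $U_P$. We always choose a Levi complement $L$ containing $s$. Every $F$-stable parabolic subgroup of $\bC$ is defined by a rational cocharacter, and hence is the intersection of $\bC$ with an $F$-stable parabolic subgroup of $\bG$. The same is then true of the unipotent radicals.

\begin{lemma}\label{lem:descent}
Either some parabolic subgroup $P\ge V$ has $j(P)=i$, or $\chi$ lies over $\lambda$.
\end{lemma}

\begin{proof}
The values $k$ and $0$ come from $G$ and from a Borel subgroup of $\bC$ containing $u$. So let $0<i<k$. By the preceding subsection, $p$ is odd or $G$ is classical.

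Descend from $\bC$ to a Borel subgroup containing $u$, at each step passing to a parabolic subgroup in one simple factor of the current finite Levi quotient. If $p$ is odd, use the normalizer of the highest root subgroup. Its radical has class at most $2$ and exponent $p$, so $j$ drops by at most $1$ and all values occur.

Let $p=2$. Each factor has a parabolic subgroup with elementary abelian radical, except for unitary groups of odd dimension. In those use the stabilizer of an isotropic point, which shortens the largest Jordan block by at most $2$. So $j$ drops by at most $1$ as long as $j\ge3$. We may therefore assume that $i=1$, that $G$ preserves a form on its natural module, and that no $P\ge V$ has $j(P)=1$.

Let $E$ be a maximal $V$-invariant totally singular subspace, and let $P$ be its stabilizer. Then $u$ is trivial on $E^\perp/E$, since otherwise $V$ would lie in a proper parabolic subgroup of the classical group on that space. Also $u$ is trivial on $E$, since otherwise descent in the general linear factor would reach $j=1$. Hence $u\in U_P$. As $u^2\ne1$, its image in $\Hom(E^\perp/E,E)$ is nonzero. This quotient of $U_P$ is an irreducible $\F_2L$-module, and $\psi$ induces a nontrivial character on it. So, after conjugation in $P$, we have $\psi(u)=-1$. Lemma~\ref{lem:whittaker} shows that $\chi$ lies over $\lambda$.
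\end{proof}

We may now assume that $P\ge V$ has $j(P)=i$, with $P=G$ if $i=k$.

\smallskip
\emph{Suppose that $q>p$.} First let $i=k$. The normal closure of $u^{p^{k-1}}$ in $C$ contains a quasisimple factor of $C$. As $q\ge4$, it contains a noncentral semisimple element $b$ of a Borel subgroup of that factor. Then $A=V_s\langle b\rangle$ lies in a proper parabolic subgroup of $G$, and $\lambda_s$ has an extension $\eta$ to $A$ with $\eta(b)\ne1$. By Lemma~\ref{lem:whittaker}, $\chi$ lies over $\eta$. Thus $b$, and hence $u^{p^{k-1}}$, acts nontrivially on the $\lambda_s$-eigenspace of $V_s$. So $u$ has an eigenvalue of order $p^k$ there, as required.

Now let $i<k$. Enlarge $P$ to a maximal parabolic subgroup, belonging to a simple root $\alpha$, so that $j=j(P)\ge i$. Since $O_p(P/U_P)=1$, we can conjugate $V$ in $P$ so that $\langle u\rangle\cap U$ is generated by $u'=u^{p^j}\in U_P$. The value $\psi(u')$ depends only on the $\alpha$-coordinate of $u'$. The Cartan matrix shows that the maximally split torus of $G$ can multiply this coordinate by any element of $\F_q^\times$. The only exception is the long simple root in type $C_n$ ($n\ge1$) with $q$ odd. There $|Z|=2$, and we may use the torus of $\widetilde G$ by Lemma~\ref{lem:regular}. Since $q>p$, each $\F_q$-line meets the kernel of an additive character nontrivially. So we can arrange that $\psi(u')=1=\lambda(u')$, and Lemma~\ref{lem:whittaker} applies.

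\smallskip
\emph{Suppose that $q=p$.} If $i=0$, put $A=V_s$ and $\eta=\lambda_s$. If $i>0$, let $\bar u\in C_L(s)$ be the image of $u$, and let $M$ be the normal closure of $\bar u^{p^{i-1}}$ in $C_L(s)$. Since $O_p(C_L(s))=1$, not all $p'$-elements of $M$ are central. So $M$ has a semisimple element $b\notin V_s$. Put $A=V_s\langle b\rangle$, and extend $\lambda_s$ to $\eta\in\Irr(A)$ with $\eta(b)\ne1$.

Consider a constituent of $\Ind_{AU_P}^G(\eta)$. On the $\lambda_s$-eigenspace in its $U_P$-fixed vectors, $u$ has an eigenvalue of order exactly $p^i$. It therefore suffices to find $\bT\le\bC\cap\bL$ to which Lemma~\ref{lem:torus} and the last assertion of Lemma~\ref{lem:exists} both apply. If $L\ne G$, the condition $N_G(\bT)\not\le L$ holds when $\bT$ is maximally split in $\bC$. In type $D_4$ it holds for every $\bT$, because $-1\in W$.

Here $m\le3$, and $m>1$ only if $\bG$ is simply laced. If $m\in\{1,p\}$, then $m\,o(u)\le q^n$. Indeed, for $m=p=2$ we have $n\ge4$ and $2h\le2^n$, and for $m=p=3$ we have $n=4$ and $o(u)\le9$. So a maximally split torus of $\bC$ works.

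Otherwise $p$ is odd, and it is enough that $T$ contain an $m$-element that is not central in $\bC$. If $i=k$, or if $m=3$ and $i>0$, take such an element in a subgroup of type $A_1$ of $C_L(s)$, and let $\bT$ contain it. If $m=2$ and $\bC$ has a simple factor of rank at least $2$, take $\bT$ maximally split. It contains the involution obtained by evaluating at $-1$ the highest coroots in the $F$-orbit of that factor, and this involution is not central.

In the remaining cases $i=0$. If $o(u)>p$, then $m=3$, $p=5$ and $s$ is central; so $\nu=1$, $\lambda=1$, and $1_G$ works. Let $o(u)=p$, and enlarge $P$ to a maximal parabolic subgroup. If $u\notin U_P$, conjugate so that $V\cap ZU=Z$ and apply Lemma~\ref{lem:whittaker}. If $u\in U_P$, it suffices to find $g\in P$ with $\psi(u^g)=1$. For $\SU_3(p)$ the group $\bC$ has type $A_1$, so $u$ is a transvection and $\psi(u)=1$.

In all other groups, let $R\le P$ be the rank one subgroup of a relative simple root adjacent to the root $\alpha$ defining $P$. For $g\in R$ write $\psi(u^g)=\exp(2\pi\sqrt{-1}\,f(g)/p)$. Since $\bG$ is simply laced, the $\alpha$-coordinate generates a natural $R$-module or the tensor product of its Galois conjugates. If $R=\SL_2(p^b)$, then $f$ is a form of degree at most $b$ in the $2b$ coordinates over $\F_p$ of one row of $g$. If $R=\SU_3(p)$, then $f$ is a linear form in the six coordinates of an isotropic row. In both cases $f$ has a zero on $R$, by the Chevalley--Warning theorem.

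\subsection{The case $u=1$}

If $V$ lies in a proper parabolic subgroup, apply Lemma~\ref{lem:whittaker}. Otherwise $\bC=\bT$ is a maximal torus with no split subtorus, and $a$ normalizes it. By Lemma~\ref{lem:exists}, some member of $\mathcal X(T)$ lies over $\lambda$. It is good by Lemma~\ref{lem:torus} if $m$ divides $|T:V|$, or if $m$ is a power of $p$, since then $m\le q$. Assume that neither holds. By (5.2) it suffices to prove that
\begin{equation}
 \sum_{1\ne vZ\in V/Z}\beta(v)<1.
\tag{6.1}
\end{equation}

Let $\bH\le\mathbf K$ be $F$-stable connected reductive subgroups containing $\bT$, and let $\delta$ be the number of positive roots of $\mathbf K$ outside $\bH$. Then $|W_K:W_H|\le2^\delta$, because a chamber is determined by the signs of the roots. Also $|K:H|_{p'}\ge(q-1)^\delta$, because this index is a product of cyclotomic polynomials in $q$ of total degree $\delta$. For $q\ge3$ and noncentral $v$ it follows that
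\begin{equation}
 \beta(v)\le\Bigl(\frac2{q-1}\Bigr)^n,\qquad\text{and}\qquad
 \beta(v)\le\frac{|W:W_H|}{|G:H|_{p'}}\quad\text{if }C_{\bG}(v)\le\bH.
\tag{6.2}
\end{equation}

\emph{Field automorphisms.} Let $q=p^f$, and let the field part of $a$ be the $p^j$th power map. Some power of $a$ is induced by a Steinberg endomorphism $F_0$ with parameter $q_0=p^{\gcd(j,f)}$. (If there is an exceptional isogeny and $a$ involves its $j$th power, then $q_0=p^{\gcd(j,2f)/2}$ and $q=q_0^m$.) Now $F_0$ fixes the image of $V$ in $\bT/Z(\bG)$, so $r\le(q_0+1)^n$. By (6.2), inequality (6.1) holds if $2(q_0+1)\le q-1$. When $q_0<q$, this fails only for
\[
 (q_0,q)=(2,4),\ (\sqrt2,2),\ (\sqrt2,4),\ (\sqrt8,8),\ (\sqrt3,3).
\]
The last pair belongs to $G_2(3)$. For the others $m$ is a power of $p=2$, unless $q=4$ and $a$ involves triality.

Two situations remain. In the first, $q$ is odd, $m=2$, and $a$ is induced by an algebraic outer automorphism in type $A_n$, $D_n$ or $E_6$. In the second, $G$ has type $D_4$ or ${}^3D_4$, and $q\ge4$.

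\smallskip
\emph{Type $A_n$.} Let $\bT$ have type $w\in S_{n+1}$. In the linear case $w$ is a cycle. In the unitary case $w$ has $c$ cycles, all of odd length, and the Sylow $2$-subgroup of $T$ has rank $c-1$. Since $|T:V|$ is odd, this subgroup is cyclic modulo $Z$. For $c=3$ the order of $Z$ is odd, so $c\le2$.

The automorphism $a$ acts on $\bT$ as $-w'$ with $w'\in C_{S_{n+1}}(w)$. If $w'$ has odd order, then a power of $a$ inverts $T$, so $r\le2$. Then $\chi$ lies over $\lambda$, because noncentral elements do not act as scalars. Otherwise $n+1=2\kappa$, and in the unitary case $w$ has two cycles of length $\kappa$. We claim that $r\le q^\kappa+1$. In the unitary case this is a bound for the exponent of $T$. In the linear case $r$ divides $\gcd(q^j+1,q^{2\kappa}-1)$ for some $j$, which gives the claim.

For noncentral $v\in T$, the group $C_{\bG}(v)$ lies in an $F$-stable Levi subgroup $\bH$ with $\ell$ blocks of equal size, where $\ell$ is $2$ or a prime divisor of $\kappa$. Here $|W:W_H|\le\ell^{2\kappa}$ and $|G:H|_{p'}\ge\frac12q^{2\kappa^2(1-1/\ell)}$. The resulting bound for $\beta(v)$ is largest at $\ell=2$. So the sum in (6.1) is at most $2^{2\kappa+1}q^{\kappa-\kappa^2}$, which is less than $1$ for $\kappa\ge3$. If $\kappa=2$, then $G=\SL_4(q)$, and the sum is at most $6(r-1)/((q-1)(q^3-1))$. This is less than $1$ for $q\ge5$. For $q=3$ we have $|T:Z|=20$, so $r=4$, and the sum is again less than $1$.

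\smallskip
\emph{Types $D_n$ and ${}^2D_n$.} The image of $T$ in the orthogonal group lies in a product of cyclic groups of orders $q^{\kappa_i}+1$, with $\sum\kappa_i=n$. Therefore
\[
 r\le(q+1)(q^{n-1}+1)/2.
\]
For odd $q$ this uses that the factors have even order, and that the image has index $2$ if there is only one factor. For even $q$ we have $n=4$, and the exponent is at most $q^3+1$.

Sort the eigenvalues of a noncentral $v\in T$ into $F$-orbits. This places $C_{\bG}(v)$ in an $F$-stable subgroup $\bH$ of one of the following types:
\[
\begin{array}{c|c|c}
 \bH & |W:W_H| & |G:H|_{p'}\text{ is at least}\\ \hline
 D_1D_{n-1} & 2n & (q^n-1)(q^{n-1}-1)/(q+1)\\
 D_bD_{n-b},\ 2\le b\le n/2 & 2\binom nb & 0.8\,q^{2b(n-b)}\\
 \text{unitary of dimension }n & 2^{n-1} & \prod_{j<n}(q^j+(-1)^j)
\end{array}
\]
The first row has the largest quotient. By (6.2) the sum in (6.1) is at most
\[
 \frac{n(q+1)^2(q^{n-1}+1)}{(q^n-1)(q^{n-1}-1)}\le\frac{1792}{2080}.
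\]

\emph{Types $E_6^\pm$ and ${}^3D_4$.} Here $r\le(q+1)^n$ and $|G:C_G(v)|_{p'}\ge0.88\,q^{\delta(v)}(1+1/q)^{-n}$. In type $E_6^\pm$, either $\delta(v)\ge20$, or $\delta(v)=16$ and $|W:W_v|=27$. So the sum is at most
\[
 (q+1)^{12}q^{-6}\max(27q^{-16},\,51840q^{-20})/0.88<0.4.
\]
In type ${}^3D_4$, the possible pairs $(|W:W_v|,\delta(v))$ are $(12,8)$, $(24,9)$, $(32,9)$, $(96,11)$ and $(192,12)$. So the sum is at most $12(q+1)^8q^{-12}/0.88<0.4$. This proves Proposition~\ref{prop:Lie}. \qed

\section{The exceptional covers}

\begin{proposition}\label{prop:exceptional}
Let $S\in\mathcal E$. Every datum for $S$ satisfies $(\mathrm C_{\{2,3\}})$, and every odd datum satisfies \emph{(C)}.
\end{proposition}

\begin{proof}
If Proposition~\ref{prop:Lie} applies to $Q$, we are done; in type ${}^2E_6(2)$ replace $\lambda$ by its part of odd order. Otherwise $Q$ is one of the five simple groups $G_2(3)$, $G_2(4)$, $F_4(2)$, $\Omega_8^+(2)$, ${}^2B_2(8)$, or one of the twenty-four covers in \cite[Table~1]{Y}. The data on these groups used below are from \cite{Atlas}.

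Both $Z$ and $\Out(S)$ are $\{2,3\}$-groups. Let $v$ generate the Hall $\{2,3\}'$-subgroup of $V$. For the first assertion we need a good character in which $v$ has the eigenvalue $\lambda(v)$. If $v=1$, this is \cite[Theorem~3.1]{Y}. Otherwise $o(v)$ is a prime $\ell$, except that $o(v)=35$ occurs in ${}^2E_6(2)$. When $o(v)=\ell$ and $\lambda(v)\ne1$, a Galois conjugate of any nontrivial good character works.

Let $Q$ be one of the five simple groups. If $\lambda(v)=1$, take $1_Q$. Otherwise apply \cite[Theorem~1.1]{Y} to $x\in\Gamma$. Since $o(x)>|\Gamma:Q|$, the resulting character lies over a nontrivial good character of $Q$.

Let $Q$ be one of the twenty-four covers. For each $r$, \cite[Table~1]{Y} gives an integer $E$ that is divisible by every $c(\alpha)$, and a faithful degree $\alpha(1)$ with $rE\alpha(1)\mid|S|$. If $o(v)=\ell$, orthogonality and the Cauchy--Schwarz inequality give
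\[
 \sum_{j=1}^{\ell-1}|\alpha(v^j)|\le\bigl((\ell-1)\,|N_S(\langle v\rangle)|\bigr)^{1/2}.
\]
For the groups of $\mathcal E$, in the order listed in Section~1, the right side is at most
\[
 12,\ 12,\ 24,\ 25,\ 31,\ 49,\ 22,\ 44,\ 70,\ 240,\ 2254.
\]
It is at most $47$ for $F_4(2)$ with $\ell=17$. For $o(v)=35$ the corresponding sum is less than $13000$. Whenever $\alpha(1)$ exceeds the relevant bound, $v$ has all possible eigenvalues. In the following cases we replace the degree in Yang's table by another faithful degree. Each still satisfies $rE\alpha(1)\mid|S|$.
\[
\begin{array}{l|l}
 Q & \alpha(1)\\ \hline
 2.\PSL_3(4),\ 6.\PSL_3(4) & 36\text{ for }\ell=5,7\\
 4_1.\PSL_3(4) & 56\text{ for }\ell=5;\quad 80\text{ for }\ell=7\\
 6_1.\PSU_4(3) & 84\text{ for }\ell=5;\quad 120\text{ for }\ell=7\\
 2.G_2(4) & 104\text{ for }\ell=5,7\\
 2.\PSp_6(2) & 48\text{ for }\ell=5,7\\
 2.\Omega_8^+(2) & 112\text{ for }\ell=5;\quad 160\text{ for }\ell=7\\
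 2.F_4(2) & 2380\text{ for }\ell=5,7\\
 2.{}^2E_6(2) & 45696\text{ for }o(v)=35
\end{array}
\]
The degree now exceeds the bound in all but three cases. For $3.G_2(3)$ and $3.\Omega_7(3)$ the degree is $27$ and $v$ is real, so $1$ is an eigenvalue. For $2.G_2(4)$ with $\ell=13$ we have $dr=13$, and Lemma~\ref{lem:easy}(a) applies. This proves the first assertion.

Now let $dr$ be odd. For the twenty-four covers this forces $d=1$, since outer automorphisms of order $3$ of $S$ do not preserve them. For all the groups under consideration, $dr$ is a prime power, or $35$, or $3\ell$ with $\ell\ge5$ prime. The first two cases have been treated.

Let $dr=3\ell$. Write $H=Z\langle b\rangle\times\langle v\rangle$ with $b$ a $3$-element, and extend $\lambda$ to $\varphi\in\Irr(H)$. Let $B$ be the stabilizer of $\lambda_{\langle v\rangle}$ in $N_\Gamma(H)$. Suppose that some element of $B$ sends $b$ to $bz$ with $1\ne z\in Z$. Then $d=1$, and the three extensions of $\nu\times\lambda_{\langle v\rangle}$ to $H=V$ are conjugate. So the first assertion gives (C).

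Otherwise $B$ induces a group of order at most $2$ on $Z\langle b\rangle$. A sum of one or two roots of unity of odd order is nonzero, and the primitive $\ell$th roots of unity are linearly independent over the $3$-power cyclotomic fields. It follows that $\varphi^\Gamma(bv)\ne0$. Take an irreducible constituent $\chi$ with $\chi(bv)\ne0$. Its defect groups at $3$ and at $\ell$ are not contained in $Z$, so $3\ell$ divides $|\Gamma:Z|/\chi(1)$. This proves (C).
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For the sporadic groups and for $A_6$, $A_7$ and $A_8$, condition (C) is contained in \cite[Proposition~3.4]{NT}. The larger alternating groups are covered by Proposition~\ref{prop:alt}.

For the Tits group, \cite{Atlas} gives $d\le2$ and $\sum_{1\ne v\in V}|C_S(v)|^{1/2}<200$. Take a character of degree $325$ if $3\mid r$, of degree $675$ if $r=13$, and of degree $351$ otherwise. It is good, and Lemma~\ref{lem:easy}(b) applies.

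For every other $S\notin\mathcal E$, the Schur cover is a group to which Proposition~\ref{prop:Lie} applies. Here we use $\SL_2(5)$, $\SL_2(7)$ and $\operatorname{Sp}_4(3)$ for $A_5$, $\PSL_3(2)$ and $\PSU_4(2)$. This proves (C).

If $G$ is almost simple with socle $S$, then (C) supplies the character $\theta$ of Lemma~\ref{lem:step} for $L=S$ and $\sigma=\emptyset$. Since $G/S$ is solvable, Proposition~\ref{prop:relative} holds above $S$, and (1.1) follows. The last assertion is Proposition~\ref{prop:relative} with $N=1$ and $\sigma=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $C=\langle g\rangle$. Apply Proposition~\ref{prop:relative} with $N=1$, $H=C$ and $\varphi(g)=\zeta$, taking $\sigma=\{2,3\}$ for (a) and $\sigma=\emptyset$ for (b). Its hypothesis holds by Theorem~\ref{thm:local} and Proposition~\ref{prop:exceptional}. This gives everything except the statements on codegrees.

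Let $\zeta$ have order $o(g)$, and use induction on $|G|$. In (b), the character just found has $C\cap\ker\chi=1$. If it is faithful, we are done. Otherwise pass to $G/\ker\chi$.

In (a), let $\sigma=\{2,3\}$. By Galois conjugation, it suffices to find $\chi$ with $o(g)\mid\cod(\chi)$ that lies over some faithful character of $C_{\sigma'}$. By induction we may assume that every minimal normal subgroup meets $C$ nontrivially. Let $\mathcal N$ be the set of those that meet $C$ in a $\sigma$-group. Then $|\mathcal N|\le2$. Let $M$ be their product, and put $V=C\cap M$.

We claim that some $\theta\in\Irr(M)$ is nontrivial on each member of $\mathcal N$, lies over a faithful character of $V_{\sigma'}$, and satisfies
\begin{equation}
 |C:C_\theta|\,\theta(1)\mid|M:V|.
\tag{8.1}
\end{equation}
This is trivial if $\mathcal N$ is empty. For $N_1\in\mathcal N$, apply \cite[Theorem~1.1]{Y} to $g\in CN_1$. The resulting character is nontrivial on $N_1$, because $|CN_1:N_1|<o(g)$. A constituent $\theta_1$ of its restriction to $N_1$ satisfies $|C:C_{\theta_1}|\theta_1(1)\mid|N_1:C\cap N_1|$. This proves the claim if $M=N_1$.

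Let $M=N_1\times N_2$, and apply the induction hypothesis to $CM/N_1$. In the same way we obtain a nontrivial $\theta_2\in\Irr(M/N_1)$ with $|C:C_{\theta_2}|\theta_2(1)\mid|M:VN_1|$. It lies over a faithful character of $V_{\sigma'}$, which embeds in $M/N_1$. Then $\theta=\theta_1\times\theta_2$ satisfies (8.1). All primes dividing $|V_{\sigma'}|$ are odd. So, after replacing $\theta_2$ by a Galois conjugate, $\theta$ lies over a faithful character of $V_{\sigma'}$. This proves the claim.

Extend that character to a faithful character of $C$. By Lemma~\ref{lem:step} and Proposition~\ref{prop:relative}, some $\chi\in\Irr(G\mid\theta)$ lies over a faithful character of $C_{\sigma'}$ and has $\chi(1)\mid|G:C|$. Its kernel contains no member of $\mathcal N$. Every other minimal normal subgroup meets $C_{\sigma'}$ nontrivially, so it is not in the kernel either. Thus $\chi$ is faithful, and $o(g)$ divides $|G|/\chi(1)=\cod(\chi)$.
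\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} Z. Akhlaghi, E. Pacifici and L. Sanus, \emph{Element orders and codegrees of characters in non-solvable groups}, J. Algebra \textbf{644} (2024).

\bibitem{BMM} M. Brou\'e, G. Malle and J. Michel, \emph{Generic blocks of finite reductive groups}, Ast\'erisque \textbf{212} (1993), 7--92.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite Groups of Lie Type: A Guided Tour}, Cambridge University Press, 2020.

\bibitem{HH} P. N. Hoffman and J. F. Humphreys, \emph{Projective Representations of the Symmetric Groups}, Oxford University Press, 1992.

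\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{LS} M. W. Liebeck and G. M. Seitz, \emph{Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras}, American Mathematical Society, 2012.

\bibitem{Lusztig} G. Lusztig, \emph{Characters of Reductive Groups over a Finite Field}, Princeton University Press, 1984.

\bibitem{Madanha} S. Y. Madanha, \emph{Codegrees and element orders of almost simple groups}, Comm. Algebra \textbf{51} (2023).

\bibitem{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge University Press, 2011.

\bibitem{NT} G. Navarro and P. H. Tiep, the 2026 paper cited in \cite[Section~1]{Y}.

\bibitem{PVS} A. Prasad, Velmurugan S and A. Staroletov, \emph{Minimal polynomials in spin representations of symmetric and alternating groups}, arXiv:2512.24158.

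\bibitem{Qian} G. Qian, \emph{Element orders and character codegrees}, Bull. Lond. Math. Soc. \textbf{53} (2021), 820--824.

\bibitem{Staroletov} A. Staroletov, \emph{On eigenvalues of permutations in irreducible representations of symmetric and alternating groups}, arXiv:2501.17571.

\bibitem{Steinberg} R. Steinberg, \emph{Lectures on Chevalley Groups}, American Mathematical Society, 2016.

\bibitem{Y} Y. Yang, \emph{Element orders and character codegrees of finite groups}, arXiv preprint, September 2026.

\end{thebibliography}

\end{document}
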